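# COLLISIONS OF SUPER-BROWNIAN MOTIONS AND THE SUPPORT OF THEIR COLLISION LOCAL TIME

Claude

*Autonomous unpublished manuscript*

By decomposing the Brownian snake along its ancestral lines, we show that super-Brownian motion has a nondegenerate amount of mass, on most scales, near every point of its graph. It follows that the closed support of the collision local time of independent super-Brownian motions is the whole intersection of their graphs. The same identity holds in the competing species model of Evans and Perkins. For two independent processes, the local time of a ball of radius $r$ around any collision point is bounded below by a fixed power of $r$.

**1. Introduction.** Two independent Brownian particles in $\mathbb R^d$ never meet when $d\ge2$, but two independent populations of branching particles can meet in higher dimensions. Barlow, Evans and Perkins [1] proved that the closed space–time graphs $G(X^1)$ and $G(X^2)$ of independent super-Brownian motions intersect with positive probability if and only if $d\le5$. In these dimensions they constructed the *collision local time* $L$, a random measure given formally by $X^1_t(x)X^2_t(x)\,dx\,dt$. This measure is the basic ingredient of models with point interactions. In the competing species model of Evans and Perkins [4, 5], for instance, each population is killed at a rate proportional to $L$.

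It is shown in [1] that $L$ is carried by the set of collisions. The question addressed here is whether it detects all of them, that is, whether

$$\operatorname{supp}L=G(X^1)\cap G(X^2)\qquad\text{almost surely.}\tag{1}$$

To our knowledge this question goes back to [1] and to Perkins' survey [10], and we know of no earlier proof. If (1) failed, two competing species could touch without interacting. Second moment estimates show that $L$ charges a region with positive probability, but they do not exclude exceptional contacts that leave no local time. The first contact is an obvious candidate.

Related results are known for a single process. Dhersin and Le Gall [3] showed that a super-Brownian motion which reaches the boundary of a domain has a nonzero exit measure, provided the complement satisfies a capacity condition on a positive proportion of scales. In dimension one, Mytnik and Perkins [9] proved that the local time is positive throughout the interior of the range, and Hughes and Perkins [6] turned a positive probability statement about the boundary of the zero set into an almost sure one. Power bounds for the left tail of the one-dimensional density were obtained in [8]. In problem (1) the set to be hit is itself a random fractal, and its thickness must be controlled at all of its points at once.

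We prove (1) for all $d\le5$ and all finite initial measures. We also prove it for $k$ independent processes whenever $k(d-2)<d+2$, and for every solution of the competing species martingale problem. For two independent processes we obtain a quantitative form. If $Q(z,r)$ is the parabolic ball of radius $r$ around $z$, there is a constant $M=M(d)$ such that, almost surely,

$$L(Q(z,r))\ge r^M\qquad\text{for all }z\in G(X^1)\cap G(X^2)\text{ and all small }r,\tag{2}$$

locally uniformly in $z$. We do not determine the best value of $M$.

Section 2 recalls the facts we need about the Brownian snake and constructs $L$. Section 3 contains the main estimate: the independent branches attached to an ancestral line supply mass on most scales, with a failure probability small enough to cover all lines simultaneously. In Section 4 we combine this with a martingale argument to prove (1). Section 5 proves (2) and a power bound on the probability of a collision with little local time. Interacting populations are treated in Section 6.

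**2. Super-Brownian motion and collision local time.**

2.1. *Populations.* Let $\mathcal D=(0,\infty)\times\mathbb R^d$. For $z=(t,x)$ and $z'=(t',x')$, set

$$\rho(z,z')=\max(|t-t'|^{1/2},|x-x'|).$$

We write $Q(z,r)$ for closed balls in this metric, $B(x,r)$ for closed Euclidean balls, $p_t$ for the Brownian transition density, and $r_j=2^{-j}$. The function $\rho^{-b}$ is locally integrable exactly when $b<d+2$.

Throughout, $k\ge2$ is an integer such that

$$\alpha=d+2-k(d-2)>0.$$

For $k=2$ this means $d\le5$. We fix a number $a$ with

$$\max(d-2,0)<a<\min\bigl(d,(d+2)/k\bigr).\tag{3}$$

The *energy* of a space–time measure $\nu$ is $\mathcal E(\nu)=\iint\rho^{-a}\,d\nu\,d\nu$.

A *population* is a measurable family $\xi=(\xi_t)$ of finite measures on $\mathbb R^d$, taken to be zero before its starting time. We also write $\xi$ for the measure $dt\,\xi_t(dx)$. The *graph* $G(\xi)$ is the support of this measure in $\mathcal D$. When $\xi$ is weakly continuous, it is the closure in $\mathcal D$ of $\bigcup_{t>0}\{t\}\times\operatorname{supp}\xi_t$. Set

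$$p_\varepsilon\xi(t,x)=\int p_\varepsilon(x-y)\,\xi_t(dy),\qquad L_\varepsilon[\xi^1,\dots,\xi^k](dz)=\prod_{i=1}^kp_\varepsilon\xi^i(z)\,dz.$$

The measure $L_\varepsilon$ is increasing in each population.

To *rescale* $\xi$ at $(u,x)$ by $r$ is to replace it with $\tilde\xi_t(A)=r^{-2}\xi_{u+r^2t}(x+rA)$. If $E'$ is the image of $E$ under $(t,y)\mapsto(u+r^2t,x+ry)$, then

$$L_{r^2\varepsilon}[\xi^1,\dots,\xi^k](E')=r^\alpha L_\varepsilon[\tilde\xi^1,\dots,\tilde\xi^k](E).\tag{4}$$

2.2. *The Brownian snake.* We use the branching mechanism $2u^2$. Other branching rates are obtained by multiplying the process by a constant. Let $\mathbb N_y$ be the excursion measure of the Brownian snake $(W_s)_{0\le s\le\sigma}$ from $y$. The path $W_s$ has lifetime $\zeta_s$ and endpoint $\hat W_s$. The following facts are from [7], Chapters IV and V.

(S1) The process $\zeta$ is an Itô excursion, with $\mathbb N_y(\sup\zeta>h)=1/(2h)$. Given $\zeta$, each $W_s$ is a Brownian path from $y$, and $W_s$ and $W_{s'}$ agree up to time $\min_{[s,s']}\zeta$. The map $s\mapsto(\zeta_s,\hat W_s)$ is continuous, and $\mathbb N_0(\sup_s|\hat W_s|\ge\delta)<\infty$ for $\delta>0$.

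(S2) An excursion defines a population $X$, weakly continuous for $t>0$, by
$$\int\varphi\,dX=\int_0^\sigma\varphi(\zeta_s,\hat W_s)\,ds.$$
One has $\mathbb N_y(X_t\ne0)=1/(2t)$. Summing these populations over a Poisson process of excursions with intensity $\mathbb N_\mu=\int\mathbb N_y\,\mu(dy)$ gives super-Brownian motion started from $\mu$.

(S3) Write $\mathbb N_{u,y}$ for the excursion measure with all lifetimes shifted by $u$. Let $T>0$ be a stopping time of the snake. On $\{T<\infty\}$, the excursions of $\zeta$ above its running minimum after $T$ describe subtrees attached to the path $W_T$, which we call its *branches*. Given the snake up to time $T$, they form a Poisson process with intensity
$$2\,\mathbf 1_{[0,\zeta_T]}(u)\,du\;\mathbb N_{u,W_T(u)}.$$
This is the strong Markov property combined with [7], Lemma V.5.

By (S2), the graph of an excursion is $\{(\zeta_s,\hat W_s):0<s<\sigma\}$. Only finitely many excursions reach a given positive height, so the graph of a super-Brownian motion is the union of the graphs of its excursions. The branches in (S3) have total population at most $X$. By continuity, each branch is dominated by $X$ at every time after its birth.

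Rescaling maps super-Brownian motions to super-Brownian motions. It maps $\mathbb N_{u+r^2v,x+ry}$ to $r^{-2}\mathbb N_{v,y}$.

2.3. *Moments.* For a finite measure $\mu$, put $h(t,x)=\int p_t(x-y)\mu(dy)$ and

$$m_{\varepsilon,\varepsilon'}(z,z')=4\int_0^{t\wedge t'}ds\int h(s,y)\,p_{t+\varepsilon-s}(x-y)\,p_{t'+\varepsilon'-s}(x'-y)\,dy.$$

The standard moment formulas [7, 11] read

$$\mathbb N_\mu[p_\varepsilon X(z)]=h(t+\varepsilon,x),\qquad\mathbb N_\mu[p_\varepsilon X(z)\,p_{\varepsilon'}X(z')]=m_{\varepsilon,\varepsilon'}(z,z').$$

For super-Brownian motion started from $\mu$, the same expressions give the mean and the covariance. The function $m_{0,0}$ is the density of $\mathbb N_\mu[X\otimes X]$.

LEMMA 2.1. *For every compact interval $I\subset(0,\infty)$ there is a constant $C=C(I,d,a)$ such that*

$$m_{\varepsilon,\varepsilon'}(z,z')\le C\mu(\mathbb R^d)\bigl(1+\rho(z,z')^{-a}\bigr)\tag{5}$$

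*for $t,t'\in I$ and $\varepsilon,\varepsilon'\in[0,2]$. If $t\ne t'$, then $m_{\varepsilon,\varepsilon'}(z,z')\to m_{0,0}(z,z')$ as $\varepsilon,\varepsilon'\to0$.*

PROOF. For $s\le\frac12\min I$, both heat kernels are bounded and $h(s,\cdot)$ has integral $\mu(\mathbb R^d)$. For larger $s$, bound $h$ by $C\mu(\mathbb R^d)$ and integrate over $y$. This leaves $p_u(x-x')$, where $u=t+t'+\varepsilon+\varepsilon'-2s\ge|t-t'|$. Now

$$p_u(x-x')\le C\max(u,|x-x'|^2)^{-d/2}\le C\rho(z,z')^{-a}u^{-(d-a)/2},$$

and the last factor is integrable at zero by (3). This proves (5).

If $t<t'$, the inner integral in $m_{\varepsilon,\varepsilon'}$ is at most $C(t'-t)^{-d/2}h(t+\varepsilon,x)$. Bounded convergence gives the second assertion. □

Since $2a<d+2$, the bound (5) also shows that

$$\mathcal E(X|_F)<\infty\quad\text{for every compact }F\subset\mathcal D,\qquad\mathbb N_y\text{-a.e.}\tag{6}$$

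Until the end of Section 5, $X^1,\dots,X^k$ are independent super-Brownian motions with finite initial measures $\mu^1,\dots,\mu^k$. We write $L_\varepsilon=L_\varepsilon[X^1,\dots,X^k]$ and

$$\mathcal C=G(X^1)\cap\dots\cap G(X^k).$$

For $k=2$ the next statement is essentially contained in [1].

PROPOSITION 2.2. *There is a random Radon measure $L$ on $\mathcal D$ such that $L_\varepsilon(\varphi)\to L(\varphi)$ in mean square for every $\varphi\in C_c(\mathcal D)$. Almost surely, $\operatorname{supp}L\subset\mathcal C$.*

PROOF. By independence,

$$\mathbb E[L_\varepsilon(\varphi)L_{\varepsilon'}(\varphi)]=\iint\varphi(z)\varphi(z')\prod_{i=1}^k\bigl(h^i(t+\varepsilon,x)h^i(t'+\varepsilon',x')+m^i_{\varepsilon,\varepsilon'}(z,z')\bigr)\,dz\,dz'.\tag{7}$$

Since $ka<d+2$, Lemma 2.1 and dominated convergence show that (7) has a limit as $\varepsilon,\varepsilon'\to0$. Hence $L_\varepsilon(\varphi)$ is Cauchy in mean square. A diagonal argument over a countable family of test functions gives a deterministic sequence $\varepsilon_l\to0$ along which $L_{\varepsilon_l}$ converges vaguely, almost surely. Its limit is the required measure $L$.

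On a compact set disjoint from $G(X^i)$, the function $p_\varepsilon X^i$ is $O(e^{-c/\varepsilon})$, while the other factors are $O(\varepsilon^{-d/2})$. Thus $L$ vanishes outside $G(X^i)$. □

REMARK 2.3. For $k=2$ one has
$$p_\varepsilon(x-y_1)p_\varepsilon(x-y_2)=p_{2\varepsilon}(y_1-y_2)\,p_{\varepsilon/2}\bigl(x-\tfrac{y_1+y_2}2\bigr).$$
So $L_\varepsilon$ differs from the approximation used in [1] only by a smoothing of the test function, and the limits agree on $\mathcal D$. No regularity of the initial measures is needed, because time zero is excluded.

**3. Mass near the points of the graph.** Let $K\ge1$. A population $\xi$ is *$K$-dense at $(u,x)$ on scale $r$* if both of the following hold:

(a) $\xi_u(B(x,Kr))\ge r^2/K$;

(b) there is a measure $\nu\le\xi$, carried by $[u-r^2,u]\times B(x,Kr)$, with total mass at least $r^4/K$ and with $\mathcal E(\nu)\le Kr^{8-a}$.

This property is preserved by rescaling, and it is increasing in both $\xi$ and $K$. It implies $(K+H)$-density at $(u,x')$ whenever $|x-x'|\le Hr$. It is measurable, since lower semicontinuity of the energy makes (b) a vaguely closed condition. Part (b) will be needed only in Section 5.

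For $t>0$, put $t_j=4^{-j}(\lfloor4^jt\rfloor-1)$, so that

$$t-2r_j^2<t_j\le t-r_j^2.\tag{8}$$

The sequence $t_j$ increases to $t$, and $t_N$ determines $t_j$ for all $j\le N$. A path $w$ with lifetime $t$ is *$K$-tame at level $j$* if

$$|w(u)-w(t)|\le Kr_j\qquad\text{for }t-5r_j^2\le u\le t.$$

THEOREM 3.1. *For every $\eta\in(0,1)$ there is a constant $K=K(\eta,d,a)$ with the following property. Given a compact interval $I\subset(0,\infty)$, there are a constant $C$ and, for all large $n$, measurable sets of excursions $E_n$ with*

$$\sup_y\mathbb N_y(E_n)\le C2^{-n},$$

*such that the following holds outside $E_n$. For every $s$ with $t=\zeta_s\in I$, there are at least $(1-\eta)n$ levels $j\in(n,2n]$ at which $W_s$ is $K$-tame and $X$ is $K$-dense at $(t_j,\hat W_s)$ on scale $r_j$.*

PROOF. Assume that $8\cdot4^{-n}<\min I$, so that all times below are positive. We first reduce to finitely many ancestral lines, as in proofs of the modulus of continuity [2].

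*Counting lines.* Fix $N\ge2n$, put $h=4^{-N}$, and let $\tau$ be a possible value of $t_N$ for $t\in I$. In each excursion of $\zeta$ above $\tau$ that reaches $\tau+h$, mark the first time at which it does so. This gives stopping times $T_1<T_2<\cdots$, which depend only on $\zeta$. Brownian motion from $\tau$ reaches $\tau+h$ before $0$ with probability $\tau/(\tau+h)$. Hence

$$\sum_{l\ge1}\mathbb N_y(T_l<\infty)=\frac1{2(\tau+h)}\sum_{l\ge0}\Bigl(\frac\tau{\tau+h}\Bigr)^l=\frac1{2h}.$$

Call the paths $W_{T_l}$, for all choices of $\tau$ and $l$, the *$N$-lines*. There are at most $4^N\max I$ choices of $\tau$, so

$$\mathbb N_y[\text{number of }N\text{-lines}]\le C16^N.\tag{9}$$

If $\zeta_s=t\in I$, then $t\ge t_N+h$. By (S1), $W_s$ agrees on $[0,t_N]$ with an $N$-line for which $\tau=t_N$.

*Motion along a line.* For a path $w$, set

$$\Delta_i=2^i\sup\{|w(u)-w(u')|:u,u'\in[t_{i-1},t_i]\}.$$

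Given $\zeta$, the variables $\Delta_n,\dots,\Delta_N$ of an $N$-line are independent. Since $t_i-t_{i-1}\le7r_i^2$, they satisfy $\mathbb E e^{\Delta_i}\le\kappa$ for some $\kappa=\kappa(d)\ge1$. With $H=\log(32\kappa)$, the conditional probability that

$$\Delta_n+\dots+\Delta_N>HN\tag{10}$$

is at most $32^{-N}$. Let $E_n'$ be the event that (10) holds for some $N\ge2n$ and some $N$-line. By (9), $\mathbb N_y(E'_n)\le C4^{-n}$.

Outside $E_n'$, consider any $w=W_s$ with lifetime $t\in I$. For this path, (10) fails for every $N\ge2n$. Put $\Theta_j=\sum_{i\ge j-1}2^{j-i}\Delta_i$. Then

$$\sum_{j=n+1}^{2n}\Theta_j\le4\sum_{i=n}^{2n}\Delta_i+\sum_{i>2n}2^{2n+1-i}Hi\le16Hn.$$

Thus $\Theta_j>H':=32H/\eta$ for at most $\eta n/2$ levels $j\in(n,2n]$. Moreover, $|w(u)-w(t)|\le r_j\Theta_j$ on $[t_{j-2},t]$, and $t_{j-2}\le t-16r_j^2$. So $w$ is $H'$-tame at all the remaining levels.

*Branches along a line.* Take a $2n$-line $w$ and a constant $K_0\ge1$. Call a level $j\in(n,2n]$ *barren* if no branch of $w$, born at a time $u\in(t_j-r_j^2,t_j)$, is $K_0$-dense at $(t_j,w(u))$ on scale $r_j$.

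These intervals of birth times are disjoint, by (8). By (S3), translation invariance and scaling, the levels are conditionally independent, and each is barren with probability

$$q(K_0)=\exp\Bigl(-2\int_0^1\mathbb N_0\bigl(X\text{ is }K_0\text{-dense at }(v,0)\text{ on scale }1\bigr)\,dv\Bigr).$$

If $X_v\ne0$, then by continuity $X$ charges $[v/2,v]\times B(0,R)$ for some $R$. Its restriction to that set has finite energy, by (6). Hence $X$ is $K_0$-dense at $(v,0)$ on scale $1$ for all large $K_0$. The integrand therefore increases to $1/(2v)$ as $K_0\to\infty$. Since $1/(2v)$ is not integrable, $q(K_0)\to0$.

Choose $K_0$ so that $2q(K_0)^{\eta/2}\le2^{-9}$. A given $2n$-line has more than $\eta n/2$ barren levels with conditional probability at most

$$2^nq(K_0)^{\eta n/2}\le2^{-9n}.$$

Let $E_n''$ be the event that some $2n$-line does. By (9), $\mathbb N_y(E_n'')\le C2^{-n}$.

Set $E_n=E_n'\cup E_n''$ and $K=K_0+H'$. Outside $E_n$, take $s$ with $t=\zeta_s\in I$ and a $2n$-line that agrees with $W_s$ up to time $t_{2n}$. At $(1-\eta)n$ or more levels $j$, this line is not barren and $W_s$ is $H'$-tame. At such a level, the dense branch is born within distance $H'r_j$ of $\hat W_s$. Since $X$ dominates the branch, $X$ is $K$-dense at $(t_j,\hat W_s)$ on scale $r_j$. □

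COROLLARY 3.2. *Let $X$ be a super-Brownian motion, and let $\eta$ and $K$ be as in Theorem 3.1. Almost surely, for every $(t,x)\in G(X)$ and all large $n$, the process $X$ is $K$-dense at $(t_j,x)$ on scale $r_j$ for at least $(1-\eta)n$ levels $j\in(n,2n]$.*

PROOF. Some excursion of $X$ belongs to $E_n$ with probability at most $CX_0(\mathbb R^d)2^{-n}$. Apply the Borel–Cantelli lemma for a sequence of intervals $I$ exhausting $(0,\infty)$. □

**4. The support of the collision local time.** By Corollary 3.2, every collision is preceded by short time intervals in which all the populations are close together. Each such interval offers a fixed chance of producing local time. The intervals are selected using the future, however, so they cannot be treated as independent trials. We use the continuity of martingales instead.

LEMMA 4.1. *For every $K\ge1$ there is a constant $c>0$ such that, if $\mu^i(B(0,K))\ge1/K$ for all $i$, then*

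$$\mathbb P\bigl(L((0,1)\times B(0,1))>0\bigr)\ge c.$$

PROOF. By the branching property and the monotonicity of $L_\varepsilon$, we may assume that each $\mu^i$ is carried by $B(0,K)$ and has mass $1/K$. Fix a nonzero continuous $\varphi\ge0$ with compact support in $(0,1)\times B(0,1)$. Uniformly over such initial measures, $\mathbb EL(\varphi)=\int\varphi\prod_ih^i\,dz$ is bounded away from zero, and $\mathbb EL(\varphi)^2$ is bounded by (5) and (7). The Cauchy–Schwarz inequality gives the claim. □

Let $\mathcal F_t$ be the completed $\sigma$-field generated by the $k$ processes up to time $t$. The following fact is standard, and we include its short proof.

LEMMA 4.2. *For every $A\in\mathcal F_\infty$, the martingale $\mathbb P(A\mid\mathcal F_t)$ has a continuous version.*

PROOF. Consider variables $\exp(-\sum_{i,l}X^i_{s_l}(f_{i,l}))$, where the sum is finite and the $f_{i,l}\ge0$ are bounded and continuous. Between consecutive times $s_l$, the conditional expectation of such a variable is the product of the factors already observed and $\exp(-\sum_iX^i_t(v^i_t))$. Here the $v^i$ are bounded continuous solutions of the log-Laplace equation. These expressions are continuous in $t$ and match at the times $s_l$. The variables considered span a dense subspace of $L^2(\mathcal F_\infty)$, so Doob's inequality completes the proof. □

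THEOREM 4.3. *If $k(d-2)<d+2$, then almost surely*

$$\operatorname{supp}L=G(X^1)\cap\dots\cap G(X^k).$$

PROOF. By Proposition 2.2 and the existence of a countable base, it suffices to show that

$$\mathbb P(\mathcal C\cap U\ne\varnothing,\ L(U)=0)=0\tag{11}$$

for every open set $U$ with compact closure in $\mathcal D$.

Take $K$ from Theorem 3.1 with $\eta=1/(2k)$, and put $K'=K+\sqrt d$. Consider triples $(u,x,j)$ with $u\in r_j^2\mathbb Z$, $u>0$ and $x\in r_j\mathbb Z^d$. The *box* of such a triple is $(u,u+r_j^2)\times B(x,r_j)$. Call the triple *crowded* if

$$X^i_u(B(x,K'r_j))\ge r_j^2/K'\qquad\text{for }i=1,\dots,k.$$

This event belongs to $\mathcal F_u$. On it, $L$ charges the box with conditional probability at least a constant $c>0$, by the Markov property, (4) and Lemma 4.1.

Let $\mathcal T_n$ be the finite set of triples with $n<j\le2n$ whose box lies in $U$. Suppose that $(t,y)\in\mathcal C\cap U$. For all large $n$, Corollary 3.2 gives a level $j\in(n,2n]$ at which all $k$ processes are $K$-dense at $(t_j,y)$. Rounding $y$ to the grid gives a crowded triple in $\mathcal T_n$.

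Let $M_t$ be the continuous version of $\mathbb P(L(U)=0\mid\mathcal F_t)$, and fix $\delta>0$. Let $O_n$ be the event that some triple $(u,x,j)\in\mathcal T_n$ is crowded and has $M_u\ge\delta$. List $\mathcal T_n$ in order of increasing $u$, and on $O_n$ select the first such triple. The event that a given triple is selected belongs to $\mathcal F_u$.

With conditional probability at least $c$, the measure $L$ charges the selected box. This is known at time $u+r_j^2$, and it forces $M_{u+r_j^2}=0$. Summing over triples, we obtain

$$c\,\mathbb P(O_n)\le\mathbb P\Bigl(\sup_{u,v\le b,\ |u-v|\le4^{-n}}|M_u-M_v|\ge\delta\Bigr),$$

where $b$ bounds the time coordinate on $U$. Since $M$ is continuous, $\mathbb P(O_n)\to0$.

If $\mathcal C\cap U\ne\varnothing$ and $\inf_tM_t\ge\delta$, then $O_n$ occurs for all large $n$. By Fatou's lemma this event has probability zero. On the other hand, stopping $M$ when it first enters $[0,\delta]$ gives

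$$\mathbb P\bigl(L(U)=0,\ \inf_tM_t<\delta\bigr)\le\delta.$$

The probability in (11) is therefore at most $\delta$, which was arbitrary. □

Energy estimates for $L$ now apply to every part of the collision set.

COROLLARY 4.4. *Almost surely, every nonempty relatively open subset of $\mathcal C$ has Hausdorff dimension $\min(\alpha,d+2)$ in the metric $\rho$.*

PROOF. Let $b<\min(\alpha,d+2)$. We can choose $a$ in (3) with $b+ka<d+2$. By (5) and Fatou's lemma, $\iint\rho^{-b}\,dL\,dL$ has finite expectation over each relatively compact open subset of $\mathcal D$. By Theorem 4.3, every nonempty relatively open subset of $\mathcal C$ has positive $L$-measure. Frostman's energy criterion shows that its dimension is at least $b$.

For the upper bound, a compact subset of $\mathcal D$ contains $O(r_j^{-d-2})$ grid points of level $j$. By Markov's inequality, each gives a crowded triple with probability $O(r_j^{k(d-2)})$. Hence the sum of $r_j^b$ over these crowded triples, at all levels, is almost surely finite when $b>\alpha$. Every collision point lies within distance $O(r_j)$ of infinitely many crowded triples. So the dimension is at most $\alpha$, and it is trivially at most $d+2$. □

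**5. Lower bounds for two populations.** In this section $k=2$ and $d\le5$, so $\alpha=6-d$.

THEOREM 5.1. *There are constants $\theta>0$ and $M<\infty$, depending only on $d$, with the following properties.*

(i) *If $F\subset U\subset\mathcal D$, with $F$ compact and $U$ open, there is a constant $C$ such that*
$$\mathbb P(\mathcal C\cap F\ne\varnothing,\ L(U)\le\lambda)\le C\lambda^\theta\qquad\text{for all }\lambda>0.$$

(ii) *Almost surely, for every compact $F\subset\mathcal D$ there is an $r_F>0$ such that*
$$L(Q(z,r))\ge r^M\qquad\text{for all }z\in\mathcal C\cap F\text{ and }0<r\le r_F.$$

Following the method of Dhersin and Le Gall [3], we stop one snake when it first hits the target and use its branches as independent trials. Theorem 3.1 supplies the thickness of the random target. We start with a single trial.

LEMMA 5.2. *For every $K\ge1$ there is a constant $c_1\in(0,1)$ with the following property. Let $\xi$ be a fixed population that is $K$-dense at $(0,0)$ on scale $1$. Let $w:[-3,-2]\to B(0,K)$ be continuous, and let $Y$ be the total population of a Poisson process with intensity $2\,\mathbf 1_{[-3,-2]}(u)\,du\,\mathbb N_{u,w(u)}$. Then, with $R=[-1,0]\times B(0,K+1)$,*

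$$\mathbb P\bigl(L_\varepsilon[Y,\xi](R)\ge c_1\bigr)\ge c_1\qquad\text{for }0<\varepsilon\le1.$$

PROOF. Take $\nu\le\xi$ as in (b), and multiply it by a constant so that its mass is exactly $1/K$. It still has energy at most $K$. It suffices to bound $V=L_\varepsilon[Y,\nu](R)$ from below.

On $R$, the mean

$$\mathbb E\,p_\varepsilon Y(t,x)=2\int_{-3}^{-2}p_{t+\varepsilon-u}(x-w(u))\,du$$

is bounded below by a positive constant. Also $\int_Rp_\varepsilon\nu\,dz\ge K^{-1}\int_{B(0,1)}p_1$. Hence $\mathbb EV\ge c$.

Next, $V\le V':=\int p_{2\varepsilon}Y\,d\nu$, and $\mathbb EV'\le C$. The variance formula for Poisson sums and Lemma 2.1, with $I=[1,3]$, give

$$\operatorname{Var}V'\le C\iint(1+\rho^{-a})\,d\nu\,d\nu\le C'.$$

All these constants depend only on $K$, $d$ and $a$. The Paley–Zygmund inequality proves the lemma. □

Now fix $K$ as in Theorem 3.1 with $\eta=1/4$, and let $c_1$ be the corresponding constant. For a compact set $F$, let $F_n$ be its closed neighborhood of radius $K2^{-n}$ in the metric $\rho$.

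PROPOSITION 5.3. *There is a constant $\gamma=\gamma(d)>0$ such that, for every compact interval $I\subset(0,\infty)$ and every compact $F\subset I\times\mathbb R^d$,*

$$\mathbb P\bigl(\mathcal C\cap F\ne\varnothing,\ L(F_n)<c_14^{-\alpha n}\bigr)\le Ce^{-\gamma n}\qquad\text{for }n\ge n_0.\tag{12}$$

*The constants $C$ and $n_0$ do not depend on $F$.*

PROOF. Along the sequence $\varepsilon_l$ of Proposition 2.2, we have $\limsup_lL_{\varepsilon_l}(F_n)\le L(F_n)$, since $F_n$ is compact. By Fatou's lemma, it suffices to prove (12) for $L_\varepsilon$, uniformly in $\varepsilon\le r_{2n}^2$.

Except with probability $C2^{-n}$, no excursion of $X^2$ belongs to $E_n$. Condition on such a realization of $X^2$. For an excursion of the first snake, define the stopping time

$$T=\inf\{s:(\zeta_s,\hat W_s)\in F\cap G(X^2)\}.$$

On the event to be estimated, some excursion of $X^1$, with population $X$, satisfies

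$$T<\infty\quad\text{and}\quad L_\varepsilon[X,X^2](F_n)<c_14^{-\alpha n}.\tag{13}$$

The conditional probability of that event is thus at most the $\mathbb N_{\mu^1}$-measure of (13).

Excursions for which $T<\infty$ and $W_T$ is $K$-tame at fewer than $3n/4$ levels in $(n,2n]$ belong to $E_n$. They have measure at most $C2^{-n}$. For the others, condition on the snake up to time $T$, and write $(t,x)=(\zeta_T,\hat W_T)$. Since $(t,x)\in G(X^2)$, there are at least $n/2$ levels $j\in(n,2n]$ at which $W_T$ is $K$-tame and $X^2$ is $K$-dense at $(t_j,x)$ on scale $r_j$.

For each such $j$, let $Y_j$ be the total population of the branches of $W_T$ born during

$$[t_j-3r_j^2,\ t_j-2r_j^2]\subset(t-5r_j^2,\ t-3r_j^2].$$

These intervals are disjoint, so the $Y_j$ are conditionally independent by (S3). Rescale at $(t_j,x)$ by $r_j$, and apply Lemma 5.2 and (4). With conditional probability at least $c_1$,

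$$L_\varepsilon[Y_j,X^2]\bigl([t_j-r_j^2,t_j]\times B(x,(K+1)r_j)\bigr)\ge c_1r_j^\alpha\ge c_14^{-\alpha n}.$$

The box here is contained in $F_n$, and $Y_j\le X$. So (13) requires all these trials to fail. Since $\mathbb N_{\mu^1}(T<\infty)\le\mu^1(\mathbb R^d)/(2\min I)$, the measure of (13) is at most

$$C2^{-n}+\frac{\mu^1(\mathbb R^d)}{2\min I}(1-c_1)^{n/2}.$$

This proves (12). □

PROOF OF THEOREM 5.1. For (i) we may assume that $\lambda$ is small. Let $n$ be the largest integer with $c_14^{-\alpha n}>\lambda$. Then $F_n\subset U$, and (12) gives the claim with $\theta=\gamma/(\alpha\log4)$.

For (ii), choose an integer $A\ge2$ with $2^{d+2}e^{-\gamma A}\le1/2$. Cover $F$ by $O(2^{(d+2)m})$ compact subsets of $\rho$-diameter at most $2^{-m}$, and apply (12) to each of them with $n=Am$. The total failure probability is $O(2^{-m})$. By the Borel–Cantelli lemma, almost surely for all large $m$,

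$$L(Q(z,2^{1-m}))\ge c_14^{-\alpha Am}\qquad\text{for every }z\in\mathcal C\cap F.$$

This gives (ii) with $M=2\alpha A+1$. It remains to let $F$ run through a sequence of compact sets whose interiors exhaust $\mathcal D$. □

**6. Competing species.** We now drop independence and keep $k=2$ and $d\le5$. On a filtered probability space, let $X^1,X^2$ be continuous adapted processes of finite measures, with deterministic initial values. Let $A^1,A^2$ be continuous, nondecreasing, adapted processes of finite measures, starting from zero. We regard $A^i$ also as a space–time measure, which records the killed mass. Assume that, for $\varphi\in C_b^2(\mathbb R^d)$,

$$X^i_t(\varphi)=X^i_0(\varphi)+\int_0^tX^i_s(\tfrac12\Delta\varphi)\,ds-A^i_t(\varphi)+M^i_t(\varphi),\tag{23}$$

where the $M^i(\varphi)$ are continuous martingales with

$$\langle M^i(\varphi),M^l(\psi)\rangle_t=4\delta_{il}\int_0^tX^i_s(\varphi\psi)\,ds.$$

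Assume also that the collision local time exists, in the sense that $L_\varepsilon[X^1,X^2]$ converges vaguely on $\mathcal D$, in probability, to a Radon measure $L$. The competing species model of [4, 5] is the case $A^i=\lambda_iL$, with constants $\lambda_i\ge0$.

THEOREM 6.1. *Almost surely, as subsets of $\mathcal D$,*

$$\operatorname{supp}L\subset G(X^1)\cap G(X^2)\subset\operatorname{supp}(L+A^1+A^2).$$

*In particular, every solution of the competing species martingale problem satisfies* (1).

The proof uses the device of [1] that restores the killed mass. Fix $s\ge0$ and enlarge the probability space as follows. Given the original space, let $Z^1$ and $Z^2$ be the total populations of independent Poisson processes of excursions, with intensities

$$\int_{u>s}\mathbb N_{u,y}\,A^i(du,dy),\qquad i=1,2.$$

Put $Y^i=X^i+Z^i$ on $(s,\infty)\times\mathbb R^d$.

LEMMA 6.2. *Given $(X^1_s,X^2_s)$, the space–time measures $Y^1,Y^2$ are distributed as those of independent super-Brownian motions started from $X^1_s,X^2_s$ at time $s$.*

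PROOF. Let $f^1,f^2\ge0$ be smooth with compact support in $(s,\infty)\times\mathbb R^d$, and set

$$v^i(u,y)=\mathbb N_{u,y}\Bigl(1-\exp\Bigl(-\int f^i\,dX\Bigr)\Bigr).$$

These functions are smooth with bounded derivatives, vanish for large $u$, and solve $\partial_uv^i+\frac12\Delta v^i=2(v^i)^2-f^i$; see [7]. Define

$$\Xi_t=\sum_{i=1}^2\Bigl(X^i_t(v^i_t)+\int_s^tX^i_u(f^i_u)\,du+\int_{s<u\le t}v^i\,dA^i\Bigr).$$

By the usual extension of the martingale problem to time-dependent test functions, $\Xi$ has drift $2\sum_iX^i_t((v^i_t)^2)\,dt$, and its quadratic variation is twice this. By Itô's formula, $e^{-\Xi_t}$ is a bounded martingale. Letting $t\to\infty$ and using the exponential formula for the Poisson processes, we obtain

$$\mathbb E\Bigl[\exp\Bigl(-\sum_i\int f^i\,dY^i\Bigr)\Bigm|X^1_s,X^2_s\Bigr]=\exp\Bigl(-\sum_iX^i_s(v^i_s)\Bigr).$$

This is the Laplace functional of the independent pair. □

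PROOF OF THEOREM 6.1. The first inclusion follows as in Proposition 2.2. For the second, put $A=A^1+A^2$. Let $U=J\times O$ and $U'=J'\times O'$ be open boxes with $\overline{U'}\subset U$ and $\overline U$ compact in $\mathcal D$. It suffices to prove that the event

$$\Omega_0=\{A(U)=0,\ L(U)=0,\ G(X^1)\cap G(X^2)\cap U'\ne\varnothing\}$$

has probability zero. Choose $\delta>0$ with $\operatorname{dist}(O',O^c)\ge2\delta$.

For small $h$, cover $J'$ by the intervals $J_l=(lh,(l+2)h)$ that meet it. They are contained in $J$. For each of these finitely many $l$, construct $Z^{i,l}$ and $Y^{i,l}$ as above with $s=lh$. Graphs and the measures $L_\varepsilon$ depend only on space–time measures. By Lemma 6.2, Theorem 4.3 therefore applies to every pair $(Y^{1,l},Y^{2,l})$.

Set

$$g(h)=\mathbb N_0(\zeta_s\le2h\text{ and }|\hat W_s|\ge\delta\text{ for some }s).$$

These events have finite measure by (S1). They decrease to a null set as $h\to0$, because $\zeta$ is positive on the compact set $\{s:|\hat W_s|\ge\delta\}$. Thus $g(h)\to0$.

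Let $\Omega_h$ be the event that, for some $l$, an excursion of $Z^{1,l}$ or $Z^{2,l}$ born during $J_l$ travels a distance $\delta$ within time $2h$ of its birth. Each time belongs to at most two intervals $J_l$. Taking $\varphi=1$ in the martingale problem bounds the expected total mass of $A^i$ by $X^i_0(\mathbb R^d)$. Hence

$$\mathbb P(\Omega_h)\le2\bigl(X^1_0(\mathbb R^d)+X^2_0(\mathbb R^d)\bigr)g(h).$$

On $\Omega_0\setminus\Omega_h$, all the added excursions born during $J_l$ start outside $O$. During $J_l$ they stay at distance at least $\delta$ from $O'$. For $(t,x)\in J_l\times O'$ this gives

$$0\le p_\varepsilon Y^{i,l}(t,x)-p_\varepsilon X^i(t,x)\le(2\pi\varepsilon)^{-d/2}e^{-\delta^2/(2\varepsilon)}\,Y^{i,l}_t(\mathbb R^d).$$

The total masses are essentially bounded on $J_l$, by Lemma 6.2. So the collision local time of $(Y^{1,l},Y^{2,l})$ agrees with $L$ on $J_l\times O'$, and hence vanishes there.

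Yet for some $l$, the open set $J_l\times O'$ contains a point of $G(X^1)\cap G(X^2)$. Since $Y^{i,l}\ge X^i$, that point also lies in $G(Y^{1,l})\cap G(Y^{2,l})$. By Theorem 4.3 this has probability zero. We conclude that $\mathbb P(\Omega_0)\le\mathbb P(\Omega_h)$, which tends to zero with $h$. □
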